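\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{example}{Example}[section]

\def\G{\operatorname{G}}
\def\O{\operatorname{O}}
\def\U{\operatorname{U}}
\def\SU{\operatorname{SU}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\PU{\operatorname{PU}}
\def\PO{\operatorname{PO}}
\def\PSO{\operatorname{PSO}}
\def\PSp{\operatorname{PSp}}
\def\PSL{\operatorname{PSL}}
\def\Spin{\operatorname{Spin}}
\def\Pin{\operatorname{Pin}}
\def\Ad{\operatorname{Ad}}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\diag{\operatorname{diag}}
\def\der{\operatorname{der}}
\def\Z{\mathbb{Z}}
\def\Sy{\mathfrak{S}}
\def\Al{\mathfrak{A}}
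\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\rt{\rtimes\langle\tau\rangle}

\begin{document}

\title{Acceptability without connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Element-conjugacy, global conjugacy, acceptable group, $L$-group.}
\subjclass[2020]{22E46, 22C05.}

\begin{abstract}
We prove that every acceptable compact Lie group, connected or not, is strongly acceptable. A connected compact Lie group is shown to be the neutral subgroup of an acceptable group exactly when its derived subgroup is a direct product of groups $\SU(n)$, $\Sp(n)$, $\SO(n)$, $\G_2$, $\PU(3)$. We also classify the acceptable groups whose neutral subgroup is semisimple and contains its centralizer. This covers the $L$-groups of all semisimple groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two homomorphisms $\phi,\phi'$ from a group $\Gamma$ to a Lie group $G$ are \emph{element-conjugate} when $\phi(\gamma)$ and $\phi'(\gamma)$ lie in one conjugacy class for each $\gamma$. They are \emph{globally conjugate} when a single element of $G$ conjugates $\phi$ to $\phi'$. The group $G$ is \emph{acceptable} if the first relation implies the second for all finite $\Gamma$, and \emph{strongly acceptable} if it does so for all $\Gamma$.

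Acceptability was introduced by Larsen \cite{Larsen1,Larsen2}, who decided it for many groups. The group $\G_2$ was also treated by Griess \cite{Griess}, the group $\SO(6)$ by Weidner \cite{Weidner}, and $\Spin(7)$ by Chenevier and Gan \cite{CG}. Connected source groups are studied in \cite{FHS}. Yu \cite[Theorem 1.1]{Yu} completed the connected case: a connected compact Lie group is acceptable if and only if its derived subgroup is a direct product of groups $\SU(n)$, $\Sp(n)$, $\SO(2n+1)$, $\G_2$, $\SO(4)$, and it is then strongly acceptable. He left open whether acceptability implies strong acceptability for non-connected groups. The next three theorems extend his result to non-connected groups, and the first one settles that problem.

\begin{theorem}\label{T1}
Every acceptable compact Lie group is strongly acceptable.
\end{theorem}

\begin{theorem}\label{T2}
A connected compact Lie group is the neutral subgroup of some acceptable compact Lie group if and only if its derived subgroup is a direct product of groups from the list
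\[\SU(n),\quad \Sp(n),\quad \SO(n)\ (n\geq3),\quad \G_2,\quad \PU(3).\]
\end{theorem}

Call two compact Lie groups $G,G'$ \emph{isoclinic} if they are closed subgroups of a compact Lie group $E$ with $E=Z(E)G=Z(E)G'$. Let $\tau$ denote an involution acting on $\U(n)$, $\SU(n)$ or $\PU(n)$ by complex conjugation.

\begin{theorem}\label{T3}
Let $G$ be a compact Lie group such that $G^0$ is semisimple and $Z_G(G^0)\subset G^0$. Then $G$ is acceptable if and only if it is isoclinic to a direct product of groups from the list
\begin{gather*}
\SU(n),\quad \Sp(n),\quad \SO(2n+1),\quad \G_2,\quad \SO(4),\\
\O(2n)\ (n\geq2),\quad \SU(3)\rt,\quad \PU(3)\rt,\\
\Sp(1)\wr\Sy_2,\quad \Sp(1)\wr\Sy_3,\quad \SO(3)\wr\Sy_2,\quad \SU(3)\wr\Sy_2.
\end{gather*}
If $G$ is the semidirect product of $G^0$ with a group of pinned automorphisms, then ``isoclinic'' may be replaced by ``isomorphic''.
\end{theorem}

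We also answer all parts of \cite[Question 3.1]{Yu}.

\begin{corollary}\label{C1}
The groups $\Pin(4)$, $\PO(4)$ and $\U(2)\rt$ are acceptable. The groups $\Pin(6)$, $\PO(4n+2)$ $(n\geq1)$, $\U(n)\rt$ $(n\geq3)$ and $\SU(n)\rt$ $(n\geq4)$ are not.
\end{corollary}

Theorems \ref{T1} and \ref{T2} hold for all compact Lie groups. We do not obtain a list of all acceptable compact Lie groups. Such a list would contain the acceptable finite groups, which the hypothesis of Theorem \ref{T3} sets aside. Without that hypothesis we still describe the action of an acceptable group $G$ on $(G^0)_{\der}$, in Proposition \ref{P:action}.

Here is an outline. For Theorem \ref{T2} we follow Yu's method of passing to centralizers, but we need pairs of homomorphisms that no automorphism identifies. The groups $\SO(2n)$ and $\PU(3)$ have no such pairs, and this is why they enter the list. Next we show that the image of an acceptable group in the outer automorphism group of $(G^0)_{\der}$ is generated by involutions that each affect one or two factors. This leads to Theorem \ref{T3}. For Theorem \ref{T1}, finite subgroups control a homomorphism on the normalizer of a maximal torus of the source. The structure results show that the only remaining ambiguity is a reflection on a factor $\SO(2n)$, and a second use of acceptability removes it. Most of our examples use the group $(\Z/4)^2$, as do those of \cite{Weidner,CG,Yu}.

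Non-connected targets arise naturally in the Langlands program. The semidirect products in Theorem \ref{T3} are the compact forms of the $L$-groups $\hat G\rtimes\operatorname{Gal}(F'/F)$ of semisimple groups over $F$, where $F'$ is the splitting field of the quasi-split inner form. For the role of acceptability in multiplicity questions and in local converse theorems, see \cite{Blasius} and \cite{Matringe}.

\smallskip

\noindent{\it Notation and conventions.} We write $G^0$, $G_{\der}$, $Z(G)$ for the neutral subgroup, the derived subgroup and the center, and $Z_G(A)$, $N_G(A)$ for centralizers and normalizers. We put $\Ad(g)x=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, and $x\sim y$ means that $x$ and $y$ are conjugate. A Levi subgroup is the centralizer of a torus. For abelian $A$, the $m$-torsion subgroup is $A[m]$, and $\mu_m=\U(1)[m]$. The symmetric and alternating groups are $\Sy_k$ and $\Al_k$, and $\bi,\bj$ are the usual quaternions. The standard maximal tori of $\Sp(m)$ and $\SO(2m)$ are identified with $\U(1)^m$. The \emph{support} of an element of a direct product is the set of factors where it is nontrivial.

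Put $\Lambda=(\Z/4)^2$, with coordinates $x,y$. A linear form $\ell$ in $x,y$ also stands for the character $\bi^{\ell}$ of $\Lambda$. Statements of \cite{Yu} are numbered as in the arXiv version.

\section{The neutral subgroup of an acceptable group}

\subsection{Reductions}

We use the following known facts.

\begin{theorem}[\cite{Larsen1,Griess,Yu}]\label{T:known}
Let $G$ be a compact Lie group.
\begin{itemize}
\item[(i)] The groups $\U(n)$, $\SU(n)$, $\Sp(n)$, $\O(n)$, $\SO(2n+1)$, $\G_2$, $\SO(4)$ are strongly acceptable. The groups $\SO(2n)$ $(n\geq3)$ and $\PU(3)$ are unacceptable. A direct product of acceptable groups is acceptable.
\item[(ii)] If $G=Z(G)H$ for a closed subgroup $H$ with $H\cap Z(G)$ finite, then $G$ is acceptable if and only if $H$ is.
\item[(iii)] If $G$ is acceptable and $A$ is a closed abelian subgroup, then $Z_G(A)$ is acceptable.
\item[(iv)] To prove that $G$ is strongly acceptable, it suffices to treat continuous homomorphisms from compact Lie groups.
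\end{itemize}
\end{theorem}

See \cite[Theorem 1.1, Prop. 2.1, Lemmas 2.1--2.4]{Yu}. Call a connected compact semisimple group \emph{admissible} if it is isomorphic to $(G^0)_{\der}$ for some acceptable compact Lie group $G$.

\begin{lemma}\label{L:adm}
Let $K$ be admissible.
\begin{itemize}
\item[(i)] Two element-conjugate homomorphisms from a finite group to $K$ differ by an automorphism of $K$.
\item[(ii)] If $A\subset K$ is closed and abelian, then $(Z_K(A)^0)_{\der}$ is admissible. In particular, connected normal subgroups of $K$ and derived subgroups of Levi subgroups are admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=(G^0)_{\der}$ with $G$ acceptable. Part (i) holds because $K$ is normal in $G$. Part (ii) follows from Theorem \ref{T:known}(iii), since $(Z_G(A)^0)_{\der}=(Z_K(A)^0)_{\der}$.
\end{proof}

The next statement is a form of Shapiro's lemma.

\begin{lemma}\label{L:Shapiro}
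Let a group $H$ act on a finite product $\prod X_i$ of sets, through a permutation action on the indices and bijections $X_i\to X_{h(i)}$. If the stabilizer of each index $i$ fixes a point of $X_i$, then $H$ fixes a point of the product.
\end{lemma}

\begin{proof}
Choose such a point for one index in each orbit, and transport it by $H$.
\end{proof}

\subsection{Examples of acceptable groups}

For $\U(n)$, the following lemma is the familiar fact that a parameter of a unitary group is determined by its base change; compare \cite[\S8]{GGP}.

\begin{lemma}\label{L:H90}
Let $S$ be $\U(n)$, $\SU(3)$ or $\PU(3)$, and let $\Gamma$ be any group. Suppose that $\phi,\phi':\Gamma\to S\rt$ satisfy $\phi^{-1}(S)=\phi'^{-1}(S)=\Gamma_0$ and agree on $\Gamma_0$. Then they are conjugate by an element of $S$.
\end{lemma}

\begin{proof}
We may assume there is $s\in\Gamma-\Gamma_0$. Write $\phi'(s)=c\,\phi(s)$ and $\theta=\Ad\phi(s)$. Then $c$ centralizes $\phi(\Gamma_0)$, and $\theta(c)=c^{-1}$ because $\phi'(s^2)=\phi(s^2)$. It suffices to find $b\in S$ centralizing $\phi(\Gamma_0)$ with $b^2=c$ and $\theta(b)=b^{-1}$, for then $\phi'=\Ad(b)\phi$.

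For $\U(n)$, let $c=\sum\lambda P_\lambda$ be the spectral decomposition. The map $\theta$ extends to a conjugate-linear automorphism of the matrix algebra, so $\theta(c)=c^{-1}$ gives $\theta(P_\lambda)=P_\lambda$. Take $b=\sum\sqrt\lambda P_\lambda$. For $\SU(3)$ we have $\det b=\pm1$, and we change the sign of $b$ if necessary.

For $\PU(3)$, lift $c$ to $\tilde c\in\SU(3)$. The relations satisfied by $c$ hold for $\tilde c$ up to $\mu_3$. So $\tilde c^{\,3}$ commutes with all lifts of elements of $\phi(\Gamma_0)$ and is inverted by $\theta$. Let $b_0$ be the square root of $\tilde c^{\,3}$ constructed above. The image of $b_0\tilde c^{-1}$ in $\PU(3)$ is the required $b$.
\end{proof}

\begin{proposition}\label{P:PU3}
The group $\PU(3)\rt$ is acceptable.
\end{proposition}

\begin{proof}
This group is $\Aut(\PU(3))$. By Lemma \ref{L:H90} it suffices to prove the following. If $\Gamma$ is finite and $\phi,\phi':\Gamma\to\PU(3)$ are element-conjugate in $\Aut(\PU(3))$, then they differ by an automorphism.

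We may assume both are injective. Their composites with the adjoint representation are isomorphic; call this representation $M$. The dimension of $M^\Gamma$ is $0$ if $\phi$ is irreducible, $1$ if it has constituents of degrees $1$ and $2$, and at least $2$ otherwise. So $\phi$ and $\phi'$ are of the same type. Let $T$ be the diagonal torus.

(1) \emph{The images lie in $T$.} Then $\phi$ is given by three characters $a,b,c$ with $abc=1$, its composites with three of the roots. The automorphisms normalizing $T$ act on $T$ through $\Sy_3\times\{\pm1\}$. They permute $a,b,c$ arbitrarily and invert them simultaneously. From $M$ we see that, after a permutation, the characters of $\phi'$ are $a^{\pm1},b^{\pm1},c^{\pm1}$. After an inversion two of the signs are positive. The third characters then agree as well.

(2) \emph{The constituents have degrees $1$ and $2$.} Lift $\phi,\phi'$ to linear representations $1\oplus U$ and $1\oplus U'$. Then $M=(U\otimes U^*)\oplus U\oplus U^*$ has at most three irreducible constituents of degree $2$, counted with multiplicity. These include both $\{U,U^*\}$ and $\{U',U'^*\}$. Hence $U'\cong U$ or $U^*$.

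(3) \emph{$\phi$ is irreducible and monomial.} Assume that $\phi(\Gamma)$ normalizes $T$, and put $D=\phi^{-1}(T)$. The induced map $\pi:\Gamma/D\to\Sy_3$ is injective and its image contains $\Al_3$. Also $D\neq1$, since $|\Gamma|\geq9$. By (1) we may assume $\phi'=\phi$ on $D$. As $\phi(D)$ is nontrivial and $\Al_3$-stable, no root vanishes on it. So its centralizer has neutral subgroup $T$, and $\phi'(\Gamma)$ normalizes $T$. This gives $\pi':\Gamma/D\to\Sy_3$, whose image contains $\Al_3$ by irreducibility.

Each $\pi(\gamma)^{-1}\pi'(\gamma)$ fixes $\phi(D)$ pointwise, and a transposition fixes only the kernel of its root. So either $\pi'=\pi$, or $\phi(D)=T^{\Al_3}$, which has order $3$. In the second case $\pi'$ is injective, so $\pi=\Ad(w)\pi'$ for some $w\in\Sy_3$. One of $\pm w$ fixes $T^{\Al_3}$ pointwise, and applying a corresponding automorphism to $\phi'$ gives $\pi'=\pi$. Now $\phi'\phi^{-1}$ is a cocycle $\Gamma/D\to T$. We have $H^1(\Al_3,T)=0$, since $\sigma-1$ is surjective on $T$ for a $3$-cycle $\sigma$. Hence also $H^1(\Sy_3,T)=H^1(\Z/2,T^{\Al_3})=0$. Thus $\phi,\phi'$ are conjugate.

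(4) \emph{$\phi$ is primitive.} By the classification in \cite{Blichfeldt}, $\phi(\Gamma)$ is the Hessian group of order $216$, one of its subgroups of order $72$ or $36$, or one of $\Al_5$, $\Al_6$, $\PSL_2(7)$. In the first three cases $\Gamma$ has a normal subgroup $D\cong(\Z/3)^2$ whose image is irreducible, monomial and self-centralizing, and $\Gamma/D$ has a central element acting on $D$ by $-1$. By (3) we may assume $\phi'=\phi$ on $D$. Then $\phi'\phi^{-1}$ is a cocycle $\Gamma/D\to D$, and $H^1(\Gamma/D,D)=0$.

Up to complex conjugation, $\PSL_2(7)$ has one irreducible projective representation of degree $3$, while $\Al_5$ and $\Al_6$ have two each \cite{Atlas}. In both cases the two are distinguished by the character of $M$ at an element of order $5$.
\end{proof}

\begin{lemma}\label{L:pairs}
Let $V_1,V_2,V_1',V_2'$ be representations of a finite group of degree $3$ with trivial determinant. If $V_1\oplus V_2\cong V_1'\oplus V_2'$, then $V_1'$ is isomorphic to $V_1$ or $V_2$.
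\end{lemma}

\begin{proof}
Write $V_1=A\oplus B$, $V_2=C\oplus D$, $V_1'=A\oplus C$, $V_2'=B\oplus D$. Then $B,C$ have the same degree and determinant, and so do $A,D$. One of $A,B$ has degree at most $1$. Hence $A\cong D$ or $B\cong C$.
\end{proof}

\begin{proposition}\label{P:wreath}
The groups $\SU(3)\rt$, $\U(2)\rt$, $\Sp(1)\wr\Sy_2$, $\Sp(1)\wr\Sy_3$, $\SO(3)\wr\Sy_2$ and $\SU(3)\wr\Sy_2$ are acceptable.
\end{proposition}

The first case is due to Larsen \cite{Larsen1}.

\begin{proof}
Let $\phi,\phi'$ be element-conjugate, with finite source $\Gamma$. Let $\Gamma_0$ be the common inverse image of the neutral subgroup.

For the first two groups we get representations $V,V'$ of $\Gamma_0$ with $V\oplus V^*\cong V'\oplus V'^*$. By Lemma \ref{L:H90} it suffices to show that $V'\cong V$ or $V^*$. For $\SU(3)$ this is Lemma \ref{L:pairs}. For $\U(2)$ the only case to examine, up to duality, is $V=a\oplus b$ and $V'=a\oplus b^{-1}$ with characters $a,b$. Element-conjugacy then gives $\Gamma_0=\ker a^2\cup\ker b^2$. So $a^2=1$ or $b^2=1$, as required.

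Now let the target be $S\wr\Sy_k$. Since $\Sy_2$ and $\Sy_3$ are acceptable, we may assume that $\phi,\phi'$ induce the same map $\pi:\Gamma\to\Sy_k$. Let $\Gamma_i$ be the stabilizer of $i$, and let $\rho_i,\rho_i':\Gamma_i\to S$ be the $i$-th coordinates of $\phi,\phi'$. Let $f(i),f'(i)$ be the conjugacy classes of their restrictions to $\Gamma_0$. The maps $f,f'$ are $\Gamma$-equivariant.

We have $\bigoplus\rho_i\cong\bigoplus\rho_i'$ as representations of $\Gamma_0$. It follows that $f$ and $f'$ have the same multiset of values. For $\SO(3)$ and $\SU(3)$ this is Lemma \ref{L:pairs}. For $\Sp(1)$ it holds because each summand is irreducible or of the form $\chi\oplus\chi^{-1}$.

We claim that $f'=f\circ w$ for some $w\in\Sy_k$ centralizing $\pi(\Gamma)$. This is clear if $\pi$ is trivial. If $\pi(\Gamma)$ is cyclic and transitive, choose $w\in\pi(\Gamma)$ with $f'(1)=f(w(1))$ and use equivariance. Otherwise $k=3$, and we may assume $\pi(\gamma)=(12)$ for some $\gamma$. Then $f(3)$ is the only $\gamma$-fixed value of odd multiplicity, so $f'(3)=f(3)$. If $\pi(\Gamma)=\Sy_3$ this gives $f'=f$. If not, apply the cyclic case to $\{1,2\}$.

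After conjugating we therefore have $f'=f$. For $\gamma\in\Gamma_i-\Gamma_0$, the point $i$ is the only fixed point of $\pi(\gamma)$, so $\rho_i(\gamma)\sim\rho_i'(\gamma)$. Thus $\rho_i,\rho_i'$ are element-conjugate, and hence conjugate. Apply Lemma \ref{L:Shapiro} to the action $u\mapsto\phi'(\gamma)u\phi(\gamma)^{-1}$ on $S^k$.
\end{proof}

\subsection{Examples of inadmissible groups}

These examples strengthen \cite[Examples 2.2, 2.3, 2.7]{Yu}. Each contradicts Lemma \ref{L:adm}(i).

\begin{example}\label{E:2}
Let $L$ be a direct product of groups $\Sp(m_j)$ and $\SO(2m_j)$, with $m_j\geq3$ for the orthogonal factors. Suppose that $\sum m_j\geq3$ and $L\neq\SO(8)$. Then $K=L/\langle(-1,\dots,-1)\rangle$ is not admissible.
\end{example}

\begin{proof}
Divide the coordinates of the maximal torus of $L$ into nonempty sets $I_1,I_2,I_3$, each meeting every orthogonal factor. Let $\phi:\Lambda\to L$ have coordinates $x$, $y$, $x+y$ on these sets, and let $\phi'$ have coordinates $x$, $y$, $x-y$.

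If $y$ is even, then $\phi'=\phi$ at $(x,y)$. If $y$ is odd and $x$ is even, then $\phi'$ is obtained from $\phi$ by inverting the coordinates in $I_3$. If both are odd, then $-\phi'$ is obtained by inverting those in $I_1\cup I_2$. These inversions are achieved by conjugation in $L$, because every orthogonal factor has a coordinate equal to $\pm1$. So $\phi,\phi'$ are element-conjugate in $K$.

Since $L\neq\SO(8)$, every automorphism of $K$ lifts to $L$ and preserves the sum $V$ of the standard representations. If one carried $\phi$ to $\phi'$, then $V\circ\phi'$ would be the twist of $V\circ\phi$ by a character $2\lambda$, with $\lambda\in\{0,x,y,x+y\}$. Compare the weights in each class modulo $2$. We get $x+2\lambda=\pm x$ and $y+2\lambda=\pm y$, so $\lambda=0$. Then $x+y=\pm(x-y)$, which is false.
\end{proof}

\begin{example}\label{E:even}
The group $K=\Sp(1)^3/\langle(1,-1,-1),(-1,1,-1)\rangle$ is not admissible.
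\end{example}

\begin{proof}
Put $\eta=(1+\bi)/\sqrt2$. Yu \cite[Example 2.3]{Yu} constructs a finite subgroup $\Gamma\subset K$ and a homomorphism $\Gamma\to K$ that is element-conjugate, but not globally conjugate, to the inclusion. It fixes the elements $(\bj,\eta,\eta)$, $(\eta,\bj,\eta)$, $(\eta,\eta,\bj)$ of $\Gamma$. In $\SO(3)$ the orders of $\bj$ and $\eta$ are $2$ and $4$. So an automorphism of $K$ fixing these three elements preserves each factor, and is inner.
\end{proof}

\begin{example}\label{E:p}
Let $p$ be an odd prime and $\omega=e^{2\pi i/p}$. Let $z=(\omega^{s_1},\dots,\omega^{s_k})$ be a central element of $\SU(p)^k$ with no trivial component. If $(p,k)\neq(3,1)$, then $K=\SU(p)^k/\langle z\rangle$ is not admissible.
\end{example}

\begin{proof}
Let $A=\diag(1,\omega,\dots,\omega^{p-1})$, and let $B$ be the cyclic permutation matrix with $[A,B]=\omega$. Every noncentral element of $\langle A,B\rangle$ is conjugate to $A$. Put $a=(A,\dots,A)$ and $b=(B^{s_1},\dots,B^{s_k})$, so that $[a,b]=z$.

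Suppose $p\geq5$. Define $\phi,\phi':(\Z/p)^2\times Z(K)\to K$ by sending $(m,n,\zeta)$ to $a^mb^n\zeta$ and to $a^mb^{2n}\zeta$. These are element-conjugate. An automorphism carrying $\phi$ to $\phi'$ lifts to $\SU(p)^k$, and acts on the center $(\Z/p)^k$ by a signed permutation matrix. It sends $z$ to $[a,b^2]=z^2$ and is trivial on the quotient $Z(K)$. So the determinant of this matrix is $2$, which is not $\pm1$ modulo $p$.

Suppose $p=3$ and $k\geq2$. We may assume that all $s_j=1$. Let $\Delta$ be the group of diagonal sign matrices in the first factor, and let $\Gamma_1\subset K$ be generated by $a$, $b$ and $\Delta$. Define $\phi,\phi':\Gamma_1\times Z(K)\to K$ by sending $(\gamma,\zeta)$ to $\gamma\zeta$ and to $\bar\gamma\zeta$.

Write $\gamma=(\delta h,h,\dots,h)$ with $\delta\in\Delta$ and $h\in\langle A,B\rangle$. If $h$ is central, then $\bar\gamma=\gamma$. Otherwise the eigenvalues of $\delta h$ are $1,\omega,\omega^2$ or $1,-\omega,-\omega^2$, up to a common cube root of unity. So $\delta\bar h\sim\omega^e\delta h$ for some $e$. Also $\bar h\sim\omega^eh$, so $\bar\gamma\sim\gamma$ in $K$. Thus $\phi,\phi'$ are element-conjugate.

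An automorphism carrying $\phi$ to $\phi'$ fixes $\Delta$, so it preserves the first factor. It fixes $(\omega,1,\dots,1)\neq1$, so it is inner on that factor. But its lift sends $z$ to $[a^{-1},b]=z^{-1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $M$ be connected, with $K=M_{\der}$ a product as in the theorem. Form $K_1\supset K$ by replacing each $\SO(2n)$ by $\O(2n)$ and each $\PU(3)$ by $\PU(3)\rt$. Then $K_1$ is acceptable by Theorem \ref{T:known}(i) and Proposition \ref{P:PU3}, and $Z(K)\subset Z(K_1)$. The central product of $K_1$ and $Z(M)^0$ along $K\cap Z(M)^0$ has neutral subgroup $M$. It is acceptable by Theorem \ref{T:known}(ii).

Conversely, let $K$ be admissible. We use Lemma \ref{L:adm}(ii) throughout.

\smallskip

\emph{Simple groups.} Let $K=\SU(n)/\mu_d$ with $d>1$. If a prime $p$ divides $d$, then some Levi subgroup has derived subgroup $\SU(p)^{n/p}/\mu_p$, with $\mu_p$ embedded diagonally. By Examples \ref{E:2} and \ref{E:p}, $n\leq4$. So $K$ is $\SO(3)$, $\PU(3)$, $\SO(6)$ or $\PSO(6)$.

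Example \ref{E:2} excludes $\PSp(n)$ for $n\geq3$, and $\PSO(2n)$ for $n=3$ and $n\geq5$. In $\PSO(8)$, the Levi subgroup given by the three outer nodes has the group of Example \ref{E:even} as its derived subgroup. In $\Spin(7)$ and $\Spin(8)$, the connected centralizer of the Clifford product $e_1e_2e_3e_4$ is $\Sp(1)^m/\langle(-1,\dots,-1)\rangle$, with $m=3$ and $4$ respectively. So these groups are excluded too.

The remaining simple groups outside our list are $\Spin(n)$ for $n\geq9$, the half-spin groups of rank at least $6$, and the groups of types $F_4,E_6,E_7,E_8$. Each has a Levi subgroup with derived subgroup $\Spin(7)$ or $\Spin(8)$. For this, note that the kernel of the universal covering meets the relevant spin group trivially. In the half-spin case its generator maps to $-I$ in the orthogonal group. For $E_6$ its order divides $3$. For $E_7$ the central element is $\alpha_2^\vee(-1)\alpha_5^\vee(-1)\alpha_7^\vee(-1)$ in Bourbaki's numbering, and $\alpha_7$ lies outside the $D_4$ subdiagram.

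\smallskip

\emph{The general case.} Write $K=(\prod S_j)/Z$, where the $S_j$ are the connected simple normal subgroups of $K$. They are in our list, so their centers are cyclic, and $Z\cap S_j=1$. Let $z\in Z$ have prime order $p$, with support $J$ minimal among elements of order $p$. Then $|J|\geq2$, and $z$ generates the group of elements of $Z[p]$ supported in $J$.

If $p$ is odd, then $S_j=\SU(pm_j)$ for $j\in J$. The image of $\prod_{j\in J}\SU(p)^{m_j}$ is the derived subgroup of a Levi subgroup, and this contradicts Example \ref{E:p}. So $p=2$, and for $j\in J$ the group $S_j$ is $\SU(2m_j)$, $\Sp(m_j)$, or $\SO(2m_j)$ with $m_j\geq3$. Replace each $\SU(2m_j)$ by $\Sp(1)^{m_j}$ and apply Example \ref{E:2}. We find that $J$ consists of two factors $\Sp(1)$.

Thus $Z$ is a $2$-group. The group $Z[2]$ is generated by its elements of minimal support, so it is supported on factors $\Sp(1)$. The square of an element of order $4$ is trivial on such factors, so $Z=Z[2]$. By Example \ref{E:even}, distinct elements of minimal support have disjoint supports. Hence $K$ is a direct product of groups $S_j$ and copies of $\SO(4)$. \qed

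\section{The action on the neutral subgroup}

In this section $G$ is an acceptable compact Lie group, $K=(G^0)_{\der}$, and $P$ is the image of $G$ in $\Out(K)$. By Theorem \ref{T2}, $K$ is a direct product of \emph{blocks}
\[\SU(n)\ (n\geq3),\quad\Sp(n)\ (n\geq1),\quad\SO(n)\ (n\geq3),\quad\G_2,\quad\PU(3),\]
where $\SO(4)$ counts as one block. The group $G$ permutes the blocks. We have $|\Out(S)|=2$ for the blocks $\SU(n)$, $\SO(2n)$, $\PU(3)$, and $\Out(S)=1$ for the others. Call a block $S$ \emph{outer} if $N_G(S)$ induces an outer automorphism of $S$, and \emph{inner} otherwise. Note that an element of $G$ carrying a nontrivial element of a block $S$ into a block $S'$ carries $S$ onto $S'$.

\subsection{Flips}

\begin{lemma}\label{L:blocks}
\begin{itemize}
\item[(i)] Blocks $\SO(2n)$ $(n\geq3)$ and $\PU(3)$ are outer.
\item[(ii)] Blocks $\SU(n)$ with $n\geq4$ are inner.
\item[(iii)] Two conjugate blocks are interchanged by some element of $G$.
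\end{itemize}
\end{lemma}

\begin{proof}
(i) These groups are unacceptable, while $G$ is acceptable.

(ii) Let $A$ and $B$ be the representations of $\Lambda$ with weights $\{x,x+2y\}$ and $\{y,y+2x\}$. Put $V=A\oplus B\oplus1^{n-4}$ and $V'=A\oplus B^*\oplus1^{n-4}$. Both have trivial determinant. At $(x,y)\in\Lambda$, the eigenvalues of $A$ are stable under inversion unless $x$ is odd and $y$ is even. Those of $B$ are stable unless $y$ is odd and $x$ is even. So $V'(\gamma)$ is conjugate to $V(\gamma)$ or to $V^*(\gamma)$ for each $\gamma$. If the block were outer, then $V,V'$ would be element-conjugate in $G$. This would give $V'\cong V$ or $V^*$, which is false.

(iii) Let $u\in S$ and $u'\in S'$ be conjugate involutions in distinct blocks. The inclusion of $\langle u,u'\rangle$ is element-conjugate to the map interchanging $u$ and $u'$.
\end{proof}

Let $L$ be either an outer block, or the product of two distinct conjugate inner blocks. An \emph{$L$-flip} is an element of $G$ that induces an outer automorphism of $L$ in the first case, and interchanges the two blocks in the second. Such elements exist, and any two induce the same element of $\Out(L)$.

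\begin{lemma}\label{L:flip}
Let $Q$ be a finite subgroup of $Z_G(L)$, and let $Q_0\subset Q$ have index $2$. If some $L$-flip $g$ centralizes $Q_0$, then there is an $L$-flip $g'$ that centralizes $Q_0$ and satisfies $[g',q]\in L$ for all $q\in Q$.
\end{lemma}

\begin{proof}
We first find a finite group $B\subset L$ and a subgroup $B_0$ of index $2$ with two properties:
\begin{itemize}
\item[(a)] $gbg^{-1}$ is $L$-conjugate to $b$ for all $b\in B-B_0$;
\item[(b)] every $g'\in G$ with $\Ad(g')=\Ad(g)$ on $B_0$ is an $L$-flip.
\end{itemize}
For $L=\SO(2n)$, let $B=\{(u,\dots,u,v):u,v\in\mu_4\}$ and define $B_0$ by $u^2=v^2$. Elements outside $B_0$ have an eigenvalue $\pm1$, which gives (a). The class of $(\bi,\dots,\bi)\in B_0$ is not stable under $\O(2n)$, which gives (b).

For $L=\SU(3)$ or $\PU(3)$, let $B=\{\diag(u,\epsilon u,\epsilon u^2):u\in\mu_4,\ \epsilon=\pm1\}$ and define $B_0$ by $\epsilon=1$. Elements outside $B_0$ are conjugate to their complex conjugates, and $\diag(\bi,\bi,-1)$ is not.

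For $L=S\times S'$, choose $u\in S$ of order $4$ and conjugate in $S$ to $u^{-1}$. Put $v=gug^{-1}$, $B=\langle uv,v^2\rangle$ and $B_0=\langle u^2,v^2\rangle$. Then (b) is clear, and (a) holds because $g^2$ induces an inner automorphism of $S$.

Now let $\Gamma\subset B\times Q$ consist of the pairs $(b,q)$ such that $b\in B_0$ if and only if $q\in Q_0$. Consider the homomorphisms $(b,q)\mapsto bq$ and $(b,q)\mapsto gbg^{-1}q$. They are conjugate by $g$ on $B_0\times Q_0$. At every other element they are conjugate under $L$, by (a). So some $g'$ conjugates the first to the second. It centralizes $Q_0$ and is an $L$-flip by (b). Finally, $[g',q]=(g'bg'^{-1})^{-1}gbg^{-1}\in L$ for $(b,q)\in\Gamma$.
\end{proof}

\begin{lemma}\label{L:pure}
Some $L$-flip induces inner automorphisms on all blocks outside $L$.
\end{lemma}

\begin{proof}
Let $K'$ be the product of these blocks and $T'$ a maximal torus of $K'$. Choose $m$ with $Z_G(T'[2^m])=Z_G(T')$. Apply Lemma \ref{L:flip} along a chain of subgroups from $1$ to $T'[2^m]$ in which each step has index $2$. At each step $[g',q]\in L\cap K'=1$. We obtain an $L$-flip centralizing $T'$, and it induces an inner automorphism of $K'$.
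\end{proof}

\begin{proposition}\label{P:action}
The pair $(K,P)$ is a direct product of pairs of the following kinds:
\begin{itemize}
\item[(i)] $(S,1)$, with $S=\SU(n)$, $\Sp(n)$, $\SO(2n+1)$, $\G_2$ or $\SO(4)$;
\item[(ii)] $(S,\Out(S))$, with $S=\SO(2n)$ $(n\geq2)$, $\SU(3)$ or $\PU(3)$;
\item[(iii)] $(S^2,\Sy_2)$, with $S=\SO(3)$ or $\SU(3)$;
\item[(iv)] $(\Sp(1)^k,\Sy_k)$, with $k\geq2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S$ be a block other than $\Sp(1)$, $\SO(3)$ or an inner $\SU(3)$. We show that it is normal in $G$. Suppose that $g$ interchanges $S$ with $S'\neq S$, and identify $S'$ with $S$ by $\Ad(g)$. Let $\mathcal A$ be the group of automorphisms of $S$ induced by $N_G(S)$. By Lemma \ref{L:pure}, an element $(u,v)\in S\times S'$ is $G$-conjugate to $(\alpha u,\beta v)$ for all $\alpha,\beta\in\mathcal A$. It is therefore also conjugate to $(v,u)$.

There are a torus $\U(1)^2\subset S$, inverted by an element of $\mathcal A$, and an $\Aut(S)$-stable representation $V$ of $S$ whose nonzero weights on this torus are $\pm\epsilon_1,\pm\epsilon_2$ and possibly $\pm(\epsilon_1+\epsilon_2)$. Here $\epsilon_1,\epsilon_2$ are the coordinates. For $\G_2$, $\SU(3)$, $\PU(3)$, take a maximal torus and the representation of degree $7$, the sum of the standard representation and its dual, and the adjoint representation respectively. In the other cases take the maximal torus of a standard $\SO(4)$ or $\Sp(2)$, and the sum of the standard representation and its dual.

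For $a,b\in\{0,1\}$ define $\rho_{ab}:\Lambda\to\U(1)^2$ by
\[\rho_{ab}=\bigl(x+2a(x+y),\ y+2bx\bigr).\]
If $x$ is even, then $\rho_{ab}(x,y)$ does not depend on $b$. If $x,y$ are odd, it does not depend on $a$. If $x$ is odd and $y$ is even, changing $a$ inverts it. Hence $(\rho_{00},\rho_{11})$ and $(\rho_{01},\rho_{10})$ are element-conjugate in $G$. An element conjugating one to the other permutes $S,S'$. So $V\circ\rho_{00}$ is isomorphic to $V\circ\rho_{01}$ or to $V\circ\rho_{10}$. But the weights of $V\circ\rho_{ab}$ congruent to $x$ and to $y$ modulo $2$ are $\pm(x+2ay)$ and $\pm(y+2bx)$. They determine $a$ and $b$, a contradiction.

Thus all non-normal blocks are inner. By Lemma \ref{L:pure}, $P$ is the direct product of the groups $\Out(S)$ for the outer blocks and the full symmetric groups on the orbits of inner blocks.

It remains to exclude three conjugate blocks $S=\SO(3)$ or $\SU(3)$. Let $\rho_1,\rho_2,\rho_3:(\Z/2)^2\to S$ have the three subgroups of order $2$ as kernels, and let $\iota:(\Z/2)^2\to S$ be injective. All involutions of $S$ are conjugate, so $(\rho_1,\rho_2,\rho_3)$ and $(1,\iota,\iota)$ are element-conjugate in $G$. They are not globally conjugate, since they involve different numbers of blocks. Lemma \ref{L:blocks} now gives the list.
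\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Sufficiency follows from Theorem \ref{T:known}(i),(ii) and Propositions \ref{P:PU3} and \ref{P:wreath}.

Conversely, let $G$ be acceptable with $K=G^0$ and $Z_G(K)=Z(K)$. Fix a pinning of $K$, and let $P$ act by pinned automorphisms. The stabilizer of the pinning in $G$ is an extension
\[1\to Z(K)\to\tilde P\to P\to1,\]
and $Z(G)=Z(K)^P$. Let $Z_2$ be the $2$-primary part of $Z(K)$. By Proposition \ref{P:action}, $P$ acts on $Z_2$ only by permuting the centers of the blocks $\Sp(1)$. Call the images in $P$ of the elements in Lemma \ref{L:pure} \emph{pure flips}. A pure flip attached to $L$ acts trivially on the blocks outside $L$.

\smallskip

\emph{Step 1. Let $g\in\tilde P$ be a lift of a pure flip $r$, of $2$-power order. After multiplying $g$ by an element of $Z_2$, we have $g^2\in Z(G)$.}

We have $g^2\in Z_2$. Let $S,S'$ be conjugate blocks $\Sp(1)$ not moved by $r$, and let $h\in\tilde P$ lift their transposition. Then $hgh^{-1}=wg$ with $w\in Z(K)$, so $hg^2h^{-1}=w\,r(w)g^2$. Since $w\,r(w)$ is trivial at $S$ and $S'$, the components of $g^2$ at $S$ and $S'$ agree. If $r$ transposes two blocks $\Sp(1)$, then the components of $g^2$ at these blocks agree, since $g^2$ commutes with $g$. Multiplying $g$ by the element $-1$ of one of these two blocks changes both components. So we can make $g^2$ invariant under $P$.

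\smallskip

\emph{Step 2. In Proposition \ref{P:action}(iv) we have $k\leq3$.}

Otherwise number four conjugate blocks $\Sp(1)$ from $1$ to $4$, and identify them by the pinning. Let $t\in\tilde P$ lift $(12)$, with $t^2\in Z(G)$. Let $u\in\tilde P$ lift $(13)(24)$. Then $t'=utu^{-1}$ lifts $(34)$ and $t'^2=t^2$. Let $m$ be a multiple of $4$ and of the order of $t$. On $\Z/m\times\Z/2$ define
\[d(a,b)=(\bi^a,\bi^a,\bi^{a+2b},\bi^{a+2b}),\qquad\phi(a,b)=d(a,b)t^a,\qquad\phi'(a,b)=d(a,b)t'^a.\]
The homomorphisms $\phi,\phi'$ agree when $a$ is even. When $a$ is odd, $(\bj,\bj,\bj,\bj)^bu$ conjugates $\phi(a,b)$ to $\phi'(a,b)$. An element conjugating $\phi$ to $\phi'$ centralizes $(1,1,-1,-1)$, so it preserves $\{3,4\}$. It also conjugates $(12)$ to $(34)$, which is impossible.

Hence $K\rtimes P$ is a direct product of groups from the list. This proves the last assertion of the theorem. It remains to show that $G$ is isoclinic to $K\rtimes P$.

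\smallskip

\emph{Step 3. Commuting lifts.}

Choose a pure flip $r_i$, attached to $L_i$, in each nontrivial factor of $P$. These commute and generate a Sylow $2$-subgroup $P_2$. In a Sylow $2$-subgroup of $\tilde P$ above $P_2$, choose lifts $g_i$ with $g_i^2\in Z(G)$. Fix $i\neq j$ and put $w=[g_i,g_j]\in Z_2$.

Let $K'$ be the product of the blocks outside $L_i$, and $T'$ its pinned maximal torus. For large $m$, apply Lemma \ref{L:flip} to $g=g_i$ and
\[Q=\langle T'[2^m],g_j\rangle,\qquad Q_0=\langle T'[2^m],g_j^2\rangle.\]
We get an $L_i$-flip $g'$ centralizing $T'$. Its image in $P$ is $r_i$, so $g'=ltg_i$ with $l\in L_i$ and $t\in T'$. Then
\[[g',g_j]=w\,t\,r_j(t)^{-1}\in L_i.\]
So the $K'$-component of $w$ is $r_j(t)t^{-1}$, which lies in $L_j$. If $L_j=\SO(2n)$, this element has an eigenvalue $1$ and is central, so it is trivial. If $L_j=\Sp(1)^2$, it is $\pm(1,1)$. In the other cases $L_j\cap Z_2=1$. The same conclusions hold with $i$ and $j$ exchanged.

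If $L_j=\Sp(1)^2$ and $w$ has component $(-1,-1)$ there, multiply $g_i$ by $(-1,1)\in L_j$. This removes that component. It changes neither $g_i^2$ nor the commutators of $g_i$ with the other lifts. We may therefore assume that all the $g_i$ commute.

\smallskip

\emph{Step 4. Conclusion.}

Embed $Z(G)$ in a torus $D$, and let $E$ be the central product of $G$ and $D$ along $Z(G)$. Multiplying each $g_i$ by a square root of $g_i^{-2}$ in $D$ gives commuting involutions. So the extension $\tilde PD$ of $P$ by $Z(K)D$ splits over $P_2$.

The group $P$ is the product of a $2$-group and a power $\Sy_3^a$, and $\Sy_3^a$ acts trivially on the odd part $Z'$ of $Z(K)$. The first and second integral homology groups of $\Sy_3^a$ are $2$-groups. Hence $H^2(P,Z')=0$. So the class of $\tilde P$ has $2$-power order, and so does its image, the class of $\tilde PD$. The latter vanishes on $P_2$, and is therefore zero. A splitting gives a subgroup $K\rtimes P$ of $E$ with $E=D(K\rtimes P)=DG$. \qed

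\begin{proof}[Proof of Corollary \ref{C1}]
In $\PO(4)$, a reflection is an involution interchanging the two simple factors, so $\PO(4)\cong\SO(3)\wr\Sy_2$. In $\Pin(4)$, a unit vector interchanges the factors of $\Sp(1)^2$ and has square $(-1,-1)$. Its product with $(-1,1)$ is an involution, so $\Pin(4)\cong\Sp(1)\wr\Sy_2$. The first assertion now follows from Proposition \ref{P:wreath}.

Theorem \ref{T2} excludes $\PO(4n+2)$. Lemma \ref{L:blocks}(ii) excludes $\Pin(6)$, and also $\U(n)\rt$ and $\SU(n)\rt$ for $n\geq4$. If $\U(3)\rt$ were acceptable, we could apply Lemma \ref{L:flip} with $L=\SU(3)$ and the scalar groups $Q=\mu_4$, $Q_0=\mu_2$. But every $L$-flip $g'$ satisfies $[g',\bi I]=-I\notin\SU(3)$.
\end{proof}

Step 2 above used the hypothesis of Theorem \ref{T3}, and we leave the following open.

\begin{question}
Is $k\leq3$ in Proposition \ref{P:action}(iv) for every acceptable compact Lie group?
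\end{question}

\section{Strong acceptability}

We keep the notation $G$, $K$ of the previous section, with $G$ an arbitrary acceptable compact Lie group. All homomorphisms here are continuous.

\subsection{Normalizers of maximal tori}

\begin{lemma}\label{L:abelian}
If $H$ is a compact Lie group with $H^0$ abelian, then element-conjugate homomorphisms $\phi,\phi':H\to G$ are globally conjugate.
\end{lemma}

\begin{proof}
The class of $H$ in $H^2(H/H^0,H^0)$ has finite order, so it comes from a finite subgroup of the torus $H^0$. Hence some finite subgroup $F$ meets every component of $H$. The finite groups $F_m=F\cdot H^0[m!]$ increase and have dense union. The sets $\{g\in G:\Ad(g)\phi=\phi'\text{ on }F_m\}$ are nonempty, compact and decreasing, so they have a common point.
\end{proof}

For a compact Lie group $H$, let $N_H$ denote the normalizer of a chosen maximal torus $T_H$. Then $N_H^0=T_H$ and $H=(H^0)_{\der}N_H$. Every element of $H$ normalizes some maximal torus \cite{Siebenthal}, and so is conjugate to an element of $N_H$. Consequently,
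\begin{equation}\label{eq:N}
\text{two homomorphisms that agree on $N_H$ are element-conjugate.}
\end{equation}

Call the blocks $\SO(2n)$ with $n\geq3$ \emph{orthogonal}. They are normal in $G$ by Proposition \ref{P:action}. Put $S^+=\O(2n)$ for such a block, put $S^+=S$ for the others, and let $K^+=\prod S^+$. Since $\Aut(\SO(2n))=\PO(2n)$, the action of $G$ on $K$ extends to $K^+$, and it is trivial on $K^+/K$. Write this action as $\xi\mapsto g(\xi)$. For $\xi\in K^+$ put
\[\sigma_\xi(g)=\bigl(\xi\,g(\xi)^{-1}\bigr)g\qquad(g\in G).\]
A direct check shows that $\xi\mapsto\sigma_\xi$ is a homomorphism $K^+\to\Aut(G)$, and that $\sigma_\xi=\Ad(\xi)$ for $\xi\in K$.

\begin{proposition}\label{P:key}
Let $H$ be a compact Lie group, and let $\phi,\phi':H\to G$ agree on $N_H$. Then $\phi'=\sigma_\xi\circ\phi$ for some $\xi\in K^+$, and this $\xi$ is fixed by $\phi(N_H)$.
\end{proposition}

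\begin{proof}
Both homomorphisms map $(H^0)_{\der}$ into $K$, so $c(h)=\phi'(h)\phi(h)^{-1}$ lies in $K$. We need a fixed point for the action $\xi\mapsto c(h)\,\phi(h)(\xi)$ of $H$ on $K^+$. The last assertion then follows because $c=1$ on $N_H$. By Lemma \ref{L:Shapiro}, we may replace $H$ by the open subgroup stabilizing a block $S$, and $c$ by its $S$-component.

Put $S^\natural=\O(2n)$ if $S=\SO(2n)$ with $n\geq2$. Put $S^\natural=S\rt$ if $S=\SU(3)$ or $\PU(3)$, and $S^\natural=S$ otherwise. The map $S^\natural\to\Aut(S)$ has finite kernel. By Lemma \ref{L:blocks}(ii) its image contains that of $H$. Replace $H$ by the fibre product $H\times_{\Aut(S)}S^\natural$, and $N_H$ by its inverse image, which is again the normalizer of a maximal torus. Let $\psi:H\to S^\natural$ be the second projection, and put $\psi'=c\psi$. These homomorphisms agree on $N_H$. We must show that they are conjugate by an element of $S^+$.

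If $S^\natural=S^+$, this follows from \eqref{eq:N} and Theorem \ref{T:known}(i). Three cases remain.

\smallskip

\emph{The case $S=\SO(4)$.} In the same way we get $\psi'=\Ad(u)\psi$ with $u\in\O(4)$. Suppose $\det u=-1$. If $\psi(H^0)$ is abelian, then $\psi(H)=\psi(N_H)$, and $u$ centralizes this group, so $\psi'=\psi$. Assume that $\psi(H^0)$ is not abelian. The $(-1)$-eigenspace of $u$ has odd dimension and is stable under $\psi(T_H)$. So $\psi(T_H)$ fixes a nonzero vector, and $\psi(H^0)$ has rank one. It is not $\SU(2)$ acting on $\mathbb C^2$, so it is $\SO(3)$ fixing a unique line. That line is stable under $\psi(H)$. The reflection along it centralizes $\psi(H)$, and we multiply $u$ by this reflection.

\smallskip

\emph{The case $S=\SU(3)$.} On the open subgroup $\psi^{-1}(S)=\psi'^{-1}(S)$, the two homomorphisms are $S$-conjugate, by \eqref{eq:N} and Theorem \ref{T:known}(i). Now apply Lemma \ref{L:H90}.

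\smallskip

\emph{The case $S=\PU(3)$.} By Lemma \ref{L:H90} we may assume that $\psi,\psi'$ take values in $S$. Let $E$ be the group of triples $(h,u,u')$, where $u,u'\in\SU(3)$ lift $\psi(h),\psi'(h)$. It is a finite extension of $H$, and we take for $N_E$ the inverse image of $N_H$. The formula $\delta(h,u,u')=u'u^{-1}$ defines a character $\delta:N_E\to\mu_3$.

This character is trivial on $T_E$. The Weyl group of $E^0$ is generated by involutions, so $\delta$ is trivial on $N_E\cap E^0$. It therefore extends to $E=E^0N_E$. The homomorphisms $\delta u$ and $u'$ from $E$ to $\SU(3)$ agree on $N_E$. They are conjugate by \eqref{eq:N} and Theorem \ref{T:known}(i), and hence so are $\psi$ and $\psi'$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{lemma}\label{L:inner}
For every $\xi\in K^+$, the automorphism $\sigma_\xi$ of $G$ is inner.
\end{lemma}

\begin{proof}
It suffices to treat a reflection $r\in S^+$, where $S=\SO(2n)$ is an orthogonal block. Put $C=Z_G(S)$ and
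\[B=\{(t_1,\dots,t_n)\in\mu_4^n:(t_1t_2t_3)^2=1\}\subset S.\]
Every $b\in B$ has an eigenvalue $\pm1$, so $rbr^{-1}$ is $S$-conjugate to $b$. No coordinate of $B$ is a real character, so $B$ preserves no subspace of $\mathbb R^{2n}$ of odd dimension. Hence the centralizer of $B$ in $\O(2n)$ lies in $S$.

The homomorphisms $B\times N_C\to G$ given by $(b,c)\mapsto bc$ and $(b,c)\mapsto rbr^{-1}c$ are element-conjugate. By Lemma \ref{L:abelian}, some $g\in G$ centralizes $N_C$ and agrees with $\Ad(r)$ on $B$. By the previous paragraph, $g$ induces an outer automorphism of $S$.

Apply Proposition \ref{P:key} to the inclusion of $C$ and its conjugate by $g$. We get $\xi\in K^+$, fixed by $N_C$, with $\Ad(g)=\sigma_\xi$ on $C$. Since $C$ acts trivially on $S^+$, we may take the $S^+$-component of $\xi$ to be $1$. Any other orthogonal block $S'$ is normal in $C$, so $N_C$ contains a maximal torus of $S'$. The $S'^+$-component of $\xi$ centralizes this torus, and so lies in $S'$. Thus $\xi\in K\cap C$, and $\xi^{-1}g$ centralizes $C$.

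Multiplying $\xi^{-1}g$ by an element of $S$, we obtain $g_1\in G$ that centralizes $C$ and acts on $S$ as $\Ad(r)$. As $S$ is normal, $G$ is generated by $S$, $C$ and $g_1$. The automorphisms $\sigma_r$ and $\Ad(g_1)$ agree on $S$, and both fix $C$ pointwise and fix $g_1$. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T:known}(iv), it suffices to consider element-conjugate continuous homomorphisms $\phi,\phi'$ from a compact Lie group $H$ to $G$. By Lemma \ref{L:abelian}, we may conjugate $\phi'$ so that they agree on $N_H$. Proposition \ref{P:key} then gives $\phi'=\sigma_\xi\circ\phi$ for some $\xi\in K^+$, and $\sigma_\xi$ is inner by Lemma \ref{L:inner}.
\end{proof}

\end{document}
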